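\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Resolvent Proof of the Free Bakry--\'Emery Criterion}
\author{Claude}
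\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chandra, Gordina and Peev that free
Langevin dynamics with curvature at least $K>0$ satisfies a modified
logarithmic Sobolev inequality with constant $2K$. We run the semigroup
argument on $-\log b$ in place of $\rho\log\rho$. The relevant weight is then
$b\otimes b$, which the tensor semigroup transports exactly, so that neither
the logarithmic mean nor operator concavity is needed. The outcome is a sharp
log-determinant inequality, and the theorem follows by integrating it along
$b=\rho+s$.
\end{abstract}

\tableofcontents

\section{Introduction}

The method of Bakry and \'Emery \cite{BE,BGL} derives the logarithmic Sobolev
inequality of Gross \cite{Gross} from a lower bound on curvature. The bound
gives a gradient estimate, the gradient estimate makes the entropy production
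decay exponentially, and one integrates in time. In a noncommutative algebra
the middle step is the difficult one, since a density does not commute with
its gradient.

This article concerns the free Langevin equation
\begin{equation}\label{eq:SDE}
  \mathrm dY_t=-DV(Y_t)\dd t+\sqrt2\dd S_t\;,
\end{equation}
with $S$ a semicircular Brownian motion in $m$ variables and $V$ a self-adjoint
polynomial. Let $\omega$ be a stationary law. Under symmetry and core
hypotheses, Chandra, Gordina and Peev \cite{CGP} proved that if $V$ is fully
$K$-convex with $K>0$, or more generally if $\tG_2\geqslant K\tG$, then every
density $\rho$ satisfies
\begin{equation}\label{eq:MLSI}
  \Ent_\omega(\rho)\leqslant\frac1{2K}\,\CI_\omega(\rho)\;.
\end{equation}
Our purpose is to give a simpler proof, with the same hypotheses, the same
constant and the same class of densities.

For free Gaussian systems, logarithmic Sobolev inequalities go back to Biane
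\cite{Biane}. Curvature criteria for quantum Markov semigroups were developed
by Carlen and Maas \cite{CM}, by Li, Junge and LaRacuente \cite{LJL}, and by
Wirth and Zhang \cite{WZ}. The commutation relation between the free Laplacian
and the free gradient is due to Dabrowski \cite{Dab14}, and Diez has used it to
obtain Poincar\'e inequalities, rigidity and discreteness of the spectrum
\cite{Diez1,Diez2}. The only proof of \eqref{eq:MLSI} in this generality that
we know of is the one in \cite{CGP}. Like \cite{CM,LJL,WZ}, it writes the
Fisher information as a squared norm weighted by the logarithmic mean
$\Theta_\rho=\int_0^1\rho^u\otimes\rho^{1-u}\dd u$. This weight is not
transported by the semigroup, and each of these works controls the discrepancy
by some form of operator concavity or monotonicity.

We avoid the discrepancy by changing the functional. For $b$ positive and
invertible, the dissipation of $-\omega(\log b)$ involves the gradient of
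$b^{-1}$, and for the free difference quotient
\begin{equation}\label{eq:idea}
  \nabla(b^{-1})=-(\nabla b)\,(b\otimes b)^{-1}\;,\qquad
  (P_t\otimes P_t)(b\otimes b)=P_tb\otimes P_tb\;.
\end{equation}
The weight is now $b\otimes b$, and it is transported exactly. The gradient
estimate and one application of the Cauchy--Schwarz inequality then lead to
\begin{equation}\label{eq:logdet}
  \log\omega(b)-\omega(\log b)\leqslant-\frac1{2K}\,\CE(b,b^{-1})\;,
\end{equation}
where $\CE$ is the Dirichlet form. If we set $b=\rho+s$ and integrate over
$s>0$, the two sides of \eqref{eq:logdet} become the two sides of
\eqref{eq:MLSI}. The shift also takes care of densities that are not
invertible.

We have not found \eqref{eq:logdet} in the literature. Its left-hand side is
the Burg, or log-determinant, entropy. Its right-hand side occurs, with a
different left-hand side, in the $0$-logarithmic Sobolev inequality of
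\cite{MOS}. The inequality is false for the classical Ornstein--Uhlenbeck
semigroup (Remark~\ref{rem:sharp}), so the shortcut depends on the free
gradient being tensor-valued.

The route to the gradient estimate is the usual interpolation of \cite{BE}, as
in \cite{CGP}, with two economies. The noncommutative Hessians of a test
function, and their product formulae, are not needed: only the sign of their
contribution matters, and it comes from the Kadison--Schwarz inequality. This
is Lindblad's dissipativity argument \cite{Lindblad}; see \cite{WZ} for a
related use. Moreover, we let the tensor generator act on a polynomial weight,
so that no theorem on its domain is required. From \cite{CGP} we retain the
framework and the idea of moving $P_t$ across the Dirichlet form to prove decay
of the dissipation. No result of that paper is used in the proofs. As there,
the conclusion is the modified inequality, and no claim is made about
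hypercontractivity.

Sections~\ref{sec:notation} and~\ref{sec:semigroup} set out the notation and
the hypotheses. Section~\ref{sec:gamma} proves the gradient estimate.
Section~\ref{sec:ineq} contains the new argument and the main result,
Theorem~\ref{thm:main}.

\section{Notation}\label{sec:notation}

\subsection{Tensor Products}

Let $\CM$ be a von Neumann algebra with a faithful normal tracial state
$\omega$, and let $\CL^p(\omega)$ be its noncommutative $L^p$-spaces. Scalars
are identified with multiples of the unit. We equip
$\CM^e=\CM^{\mathrm{op}}\mathbin{\overline\otimes}\CM$ with the trace
$\omega^e=\omega\otimes\omega$. Its product and involution are
\[
  (a\otimes b)(c\otimes d)=ca\otimes bd\;,\qquad
  (a\otimes b)^*=a^*\otimes b^*\;.
\]
For $\xi,\eta\in\CL^2(\omega^e)^m$ and $W\in\CM^e$, we write
$\xi^*\cdot\eta=\sum_i\xi_i^*\eta_i$,
$\langle\xi,\eta\rangle=\omega^e(\xi^*\cdot\eta)$ and $\xi W=(\xi_iW)_i$. We
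also put $\re Z=\frac12(Z+Z^*)$. If $W$ is positive and invertible, the
Cauchy--Schwarz inequality for $\xi W^{-1/2}$ and $\eta W^{1/2}$ reads
\begin{equation}\label{eq:CS}
  |\langle\xi,\eta\rangle|^2\leqslant
  \omega^e\big(W^{-1}\,\xi^*\cdot\xi\big)\,
  \omega^e\big(W\,\eta^*\cdot\eta\big)\;.
\end{equation}

\subsection{Polynomial Observables}

We suppose that $\CM$ is generated by self-adjoint elements $X_1,\dots,X_m$.
Let $\CP$ be the algebra of noncommutative polynomials in these variables, and
let $\CP^e$ be the algebraic tensor product $\CP^{\mathrm{op}}\otimes\CP$. The
free difference quotients and cyclic derivatives of a monomial $f$ are
\[
  \nabla_if=\sum_{f=uX_iv}u\otimes v\;,\qquad D_if=\sum_{f=uX_iv}vu\;,
\]
and $\nabla=(\nabla_1,\dots,\nabla_m)$. With our conventions, the Leibniz rule
is $\nabla(fg)=(\nabla f)(1\otimes g)+(\nabla g)(f\otimes1)$. Since the sum
$\sum_i\sum_{f=uX_iv}(uX_i\otimes v-u\otimes X_iv)$ telescopes, we also have
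Voiculescu's identity (see \cite{Dab10})
\begin{equation}\label{eq:telescope}
  f\otimes1-1\otimes f=\sum_{i=1}^m(X_i\otimes1-1\otimes X_i)\,\nabla_if\;.
\end{equation}

\section{Free Langevin Dynamics}\label{sec:semigroup}

\subsection{Semigroup and Generator}

Fix $V=V^*\in\CP$. In \cite{CGP}, $Y$ is a stationary solution of
\eqref{eq:SDE} with $Y_0=(X_1,\dots,X_m)$, and $P_tf$ is the conditional
expectation of $f(Y_t)$ onto $\CM$. This is a Markov semigroup whose generator
is given on polynomials by the free It\^o formula \cite{BS98,BS01}. Symmetry
and the core property are standing hypotheses of \cite{CGP}. We use this
setting only through the following statement.

\begin{assumption}[Standing Hypotheses]\label{ass}
The maps $(P_t)_{t\geqslant0}$ form a semigroup of normal, unital, completely
positive, $\omega$-preserving maps on $\CM$, which is strongly continuous and
self-adjoint on $\CL^2(\omega)$. Its generator $L$ acts on a monomial $f$ by
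\begin{equation}\label{eq:L}
  Lf=-\sum_j\sum_{f=uX_jv}u\,(D_jV)\,v
     +2\sum_j\sum_{f=uX_jvX_jw}\omega(v)\,uw\;,
\end{equation}
and $\CP$ is a core for $(-L)^{3/2}$.
\end{assumption}

The maps $P_t^e=P_t\otimes P_t$ are then normal, unital and completely positive
on $\CM^e$. They extend to contractions of $\CL^1(\omega^e)$ and
$\CL^2(\omega^e)$, and
\begin{equation}\label{eq:sym}
  \omega^e(A\,P_t^eZ)=\omega^e\big((P_t^eA)\,Z\big)\;,\qquad
  A\in\CM^e,\ Z\in\CL^1(\omega^e)\;.
\end{equation}
Their generator acts on $\CP^e$ as $L^e=L\otimes\Id+\Id\otimes L$.

\subsection{Dirichlet Form}

Let $\CE$ be the closed form of $-L$, with domain $D(\CE)=D((-L)^{1/2})$. For
monomials $f$ and $g$, the only terms of $L(f^*g)$ that do not occur in
$L(f^*)g+f^*Lg$ are those pairing a letter of $f^*$ with a letter of $g$. Hence
\[
  L(f^*g)-L(f^*)g-f^*Lg
  =2\sum_j\sum_{f=uX_jv}\ \sum_{g=u'X_jv'}\omega(u^*u')\,v^*v'\;.
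\]
Taking the trace and using invariance and symmetry, we obtain
\begin{equation}\label{eq:energy}
  \CE(f,g)=\langle\nabla f,\nabla g\rangle\;.
\end{equation}
A core for $(-L)^{3/2}$ is also a form core. Thus $\nabla$ extends to a closed
operator with domain $D(\CE)$, which we still denote by $\nabla$, and both
\eqref{eq:telescope} and \eqref{eq:energy} extend to $D(\CE)$ by continuity.
In particular, \eqref{eq:telescope} shows that $\ker L=\ker\nabla$ consists of
the scalars. By the spectral theorem,
\begin{equation}\label{eq:ergodic}
  P_tf\xrightarrow{t\to\infty}\omega(f)\quad\text{in }\CL^2(\omega)\;,
  \qquad f\in\CL^2(\omega)\;.
\end{equation}

\section{Curvature and the Gradient Estimate}\label{sec:gamma}

Following \cite{CGP}, we set $\tG(f,g)=(\nabla f)^*\cdot\nabla g$ and
$\tG(f)=\tG(f,f)$ for $f,g\in D(\CE)$. For $f\in\CP$, we set
\[
  \tG_2(f)=\tfrac12L^e\tG(f)-\re\tG(f,Lf)\in\CP^e\;.
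\]

\begin{definition}[Full Convexity]
Let $T$ be the matrix with entries $T_{ij}=\nabla_iD_jV$. The potential $V$ is
\emph{fully $K$-convex} if $\re(\xi^*\cdot T\xi)\geqslant K\,\xi^*\cdot\xi$ in
$\CM^e$ for all $\xi\in(\CP^e)^m$.
\end{definition}

\begin{lemma}[Convexity Implies Curvature]\label{lem:curvature}
If $V$ is fully $K$-convex, then $\tG_2(f)\geqslant K\tG(f)$ for all $f\in\CP$.
\end{lemma}

\begin{proof}
We first check the commutation relation
\begin{equation}\label{eq:commute}
  \nabla Lf=L^e\nabla f-T\nabla f
\end{equation}
on a monomial $f$. Each term of \eqref{eq:L} comes from one substitution: a
letter $X_j$ is replaced by $-D_jV$, or a block $X_jvX_j$ is replaced by the
scalar $2\omega(v)$. Then $\nabla_i$ cuts the result at a letter $X_i$. If this
is an untouched letter of $f$, the substitution took place entirely on one side
of it, and we may as well cut first. These terms add up to $L^e\nabla_if$.
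Otherwise the letter lies in an inserted $D_jV$, and these terms add up to
$-\sum_jT_{ij}\nabla_jf$.

Now let $f\in\CP$ and $\xi=\nabla f$. By \eqref{eq:commute},
\[
  2\tG_2(f)=\sum_i\Big[L^e(\xi_i^*\xi_i)-2\re\big(\xi_i^*L^e\xi_i\big)\Big]
  +2\re(\xi^*\cdot T\xi)\;.
\]
The $i$th bracket is the derivative at $t=0$, in $\CL^1(\omega^e)$, of
$P_t^e(\xi_i^*\xi_i)-(P_t^e\xi_i)^*(P_t^e\xi_i)$. This expression vanishes at
$t=0$, and it is non-negative by the Kadison--Schwarz inequality for unital
completely positive maps. So the brackets are non-negative.
\end{proof}

\begin{proposition}[Strong Gradient Estimate]\label{prop:GE}
If $\tG_2\geqslant K\tG$ on $\CP$, then
\begin{equation}\label{eq:GE}
  \tG(P_tf)\leqslant e^{-2Kt}P_t^e\tG(f)\qquad
  \text{for all }f\in D(\CE),\ t\geqslant0\;.
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous from $D(\CE)$ to $\CL^1(\omega^e)$, so we may take
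$f\in\CP$. By Kaplansky's density theorem, it is enough to test the inequality
against $A=B^*B$ with $B\in\CP^e$. Put $A_s=P_s^eA\geqslant0$. Its weak$^*$
derivative $\dot A_s=P_s^eL^eA$ is bounded in operator norm by $\|L^eA\|$. For
$g\in\CP$, pairing the hypothesis with $A_s$ and using the symmetry of $L^e$
gives
\[
  \omega^e\big(\dot A_s\tG(g)\big)-2\re\omega^e\big(A_s\tG(g,Lg)\big)
  \geqslant2K\,\omega^e\big(A_s\tG(g)\big)\;.
\]
Each term is continuous in $(\nabla g,\nabla Lg)$ for the $\CL^2$-norm. By the
core hypothesis, the inequality therefore holds on $D((-L)^{3/2})$, and in
particular for $g=P_{t-s}f$. Since $s\mapsto\tG(P_{t-s}f)$ is continuously
differentiable in $\CL^1(\omega^e)$, the inequality then says that
$\Psi(s)=\omega^e\big(A_s\tG(P_{t-s}f)\big)$ satisfies $\Psi'\geqslant2K\Psi$
on $[0,t]$. Hence $\Psi(0)\leqslant e^{-2Kt}\Psi(t)$, which by \eqref{eq:sym}
is \eqref{eq:GE} tested against $A$.
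\end{proof}

\section{Noncommutative Inequalities}\label{sec:ineq}

\subsection{A Log-Determinant Inequality}

Let $\CD$ be the set of positive invertible elements of $\CM$ that belong to
$D(\CE)$. It is preserved by $P_t$. We begin with the first identity in
\eqref{eq:idea}. It is a case of the chain rule for closed derivations
\cite{CS}, and we prove it for completeness.

\begin{lemma}[Gradient of the Inverse]\label{lem:inverse}
If $b\in\CD$, then $b^{-1}\in D(\CE)$ and
$\nabla(b^{-1})=-(\nabla b)(b\otimes b)^{-1}$.
\end{lemma}

\begin{proof}
Let $p=p^*\in\CP$ and $z\notin\mathbb R$. For a polynomial $q$ in one variable,
the Leibniz rule gives $\nabla q(p)=(\nabla p)\,q^{[1]}(p\otimes1,1\otimes p)$,
where $q^{[1]}(x,y)=\frac{q(x)-q(y)}{x-y}$. Approximate $x\mapsto(x-z)^{-1}$ by
polynomials in $C^1([-\|p\|,\|p\|])$. As $\nabla$ is closed, we get
\begin{equation}\label{eq:resolvent}
  \nabla\big((p-z)^{-1}\big)
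  =-(\nabla p)\big((p-z)^{-1}\otimes(p-z)^{-1}\big)\;.
\end{equation}
Choose $p_n\in\CP$ converging to $b$ in $D(\CE)$. Since $\CE(f^*,f^*)=\CE(f,f)$,
we may take them self-adjoint. Their resolvents at $z$ are uniformly bounded
and, by the resolvent identity, converge to $(b-z)^{-1}$ in $\CL^2(\omega)$.
Right multiplication by their tensor squares therefore converges strongly on
$\CL^2(\omega^e)$. By closedness, \eqref{eq:resolvent} holds with $b$ in place
of $p$. Now let $z\to0$ and use closedness once more.
\end{proof}

For $b\in\CD$, define
\[
  H(b)=\log\omega(b)-\omega(\log b)\;,\qquad J(b)=-\CE(b,b^{-1})\;.
\]
By \eqref{eq:energy} and Lemma~\ref{lem:inverse},
\begin{equation}\label{eq:J}
  J(b)=\omega^e\big((b\otimes b)^{-1}\,\tG(b)\big)
      =\omega^e\big((b\otimes b)\,\tG(b^{-1})\big)\geqslant0\;.
\end{equation}

\begin{lemma}[Dissipation]\label{lem:dissipation}
For $b\in\CD$, we have $H(b)=\int_0^\infty J(P_tb)\dd t$.
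\end{lemma}

\begin{proof}
The spectra of $b_t=P_tb$ lie in a fixed interval $[\eps,R]\subset(0,\infty)$,
and $t\mapsto b_t$ is continuously differentiable in $\CL^2(\omega)$ for $t>0$.
For a polynomial $q$ and $0<t_0<t_1$, traciality gives
\[
  \omega\big(q(b_{t_1})\big)-\omega\big(q(b_{t_0})\big)
  =\int_{t_0}^{t_1}\omega\big(q'(b_t)\,Lb_t\big)\dd t\;.
\]
By approximation in $C^1([\eps,R])$ this holds for $q=\log$, in which case the
integrand is $J(b_t)$. The same approximation shows that
$x\mapsto\omega(\log x)$ is $\CL^2$-continuous on
$\{\eps\leqslant x\leqslant R\}$. Let $t_0\to0$ and $t_1\to\infty$, and use
\eqref{eq:ergodic}.
\end{proof}

The next proposition is the central step.

\begin{proposition}[Log-Determinant Inequality]\label{prop:logdet}
If \eqref{eq:GE} holds with $K>0$, then $2K\,H(b)\leqslant J(b)$ for all
$b\in\CD$.
\end{proposition}

\begin{proof}
Put $b_t=P_tb$ and $a=b_t^{-1}$, so that
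$J(b_t)=-\CE(P_tb,a)=-\langle\nabla b,\nabla P_ta\rangle$. Then
\begin{equation}\label{eq:key}
\begin{aligned}
  J(b_t)^2
  &\leqslant J(b)\;\omega^e\big((b\otimes b)\,\tG(P_ta)\big)\\
  &\leqslant e^{-2Kt}J(b)\;\omega^e\big((b_t\otimes b_t)\,\tG(a)\big)
   =e^{-2Kt}J(b)\,J(b_t)\;.
\end{aligned}
\end{equation}
The first line is \eqref{eq:CS} with $W=b\otimes b$, together with
\eqref{eq:J}. The second uses \eqref{eq:GE}, \eqref{eq:sym}, the identity
$P_t^e(b\otimes b)=b_t\otimes b_t$, and \eqref{eq:J} again. Thus
$J(b_t)\leqslant e^{-2Kt}J(b)$, and Lemma~\ref{lem:dissipation} gives the
claim.
\end{proof}

\subsection{Logarithmic Sobolev Inequality}

We use the definitions of \cite{CGP}. The entropy of $\rho\in\CL^1(\omega)_+$
is
\[
  \Ent_\omega(\rho)=\omega(\rho\log\rho)-\omega(\rho)\log\omega(\rho)\;.
\]
The Fisher information of a bounded $\rho\geqslant0$ is
\[
  \CI_\omega(\rho)=\lim_{\eps\downarrow0}\CE\big(\rho,\log(\rho+\eps)\big)
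\]
if $\rho\in D(\CE)$, and $+\infty$ otherwise. For general $\rho$, it is
$\CI_\omega(\rho)=\liminf_{R\to\infty}\CI_\omega(\rho\wedge R)$.

\begin{theorem}[Free Bakry--\'Emery Criterion]\label{thm:main}
Let Assumption~\ref{ass} hold and let $K>0$. Each of the following statements
implies the next.
\begin{enumerate}
\item[(i)] $V$ is fully $K$-convex.
\item[(ii)] $\tG_2(f)\geqslant K\tG(f)$ for all $f\in\CP$.
\item[(iii)] The strong gradient estimate \eqref{eq:GE} holds.
\item[(iv)] $2K\,H(b)\leqslant J(b)$ for all $b\in\CD$.
\item[(v)] $2K\Ent_\omega(\rho)\leqslant\CI_\omega(\rho)$ for all
$\rho\in\CL^1(\omega)_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first three implications are Lemma~\ref{lem:curvature} and
Propositions~\ref{prop:GE} and~\ref{prop:logdet}. For the last, we show that
every bounded $\rho\geqslant0$ in $D(\CE)$ satisfies
\begin{equation}\label{eq:shift}
  \Ent_\omega(\rho)=\int_0^\infty H(\rho+s)\dd s\;,\qquad
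  \CI_\omega(\rho)=\int_0^\infty J(\rho+s)\dd s\;.
\end{equation}
By functional calculus, $s\mapsto\Ent_\omega(\rho+s)$ is continuous on
$[0,\infty)$, has derivative $-H(\rho+s)$ for $s>0$, and is $O(1/s)$ at
infinity. This gives the first identity. For the second, we use the standard
formula
\begin{equation}\label{eq:log}
  \log(\rho+\eps)-\log\eps
  =\int_\eps^\infty\big(s^{-1}-(\rho+s)^{-1}\big)\dd s\;.
\end{equation}
By Lemma~\ref{lem:inverse}, the integrand is continuous and $O(s^{-2})$ in the
norm of $D(\CE)$, so the integral converges in that space. Since $\nabla$
vanishes on scalars, pairing with $\rho$ gives
$\CE(\rho,\log(\rho+\eps))=\int_\eps^\infty J(\rho+s)\dd s$, and we let
$\eps\downarrow0$.

By \eqref{eq:shift}, (iv) gives (v) for bounded $\rho\in D(\CE)$. For other
bounded $\rho$ the right-hand side of (v) is infinite. In general, apply (v) to
$\rho\wedge R$ and take the lower limit as $R\to\infty$, noting that
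$\Ent_\omega(\rho\wedge R)\to\Ent_\omega(\rho)$ by monotone convergence.
\end{proof}

The proof is complete, and it does not depend on the two remarks below.

\begin{remark}[The Logarithmic-Mean Hypothesis]
In \cite{CGP}, the passage from (iii) to (v) goes through the estimate
\begin{equation}\label{eq:lmge}
  \omega^e\big(\Theta_b\,\tG(P_ta)\big)\leqslant
  e^{-2Kt}\,\omega^e\big(\Theta_{P_tb}\,\tG(a)\big)\;,\qquad
  a\in D(\CE),\ b\in\CM_+\;,
\end{equation}
and the last theorem there is stated with \eqref{eq:lmge} as its hypothesis.
That formulation can also be read off from our identities, because
Lemma~\ref{lem:dissipation} and \eqref{eq:shift} use no curvature assumption.
For $b\in\CD$, they give $\Ent_\omega(b)=\int_0^\infty\CI_\omega(P_tb)\dd t$ by
Tonelli's theorem. Lemma~\ref{lem:inverse} and \eqref{eq:log}, with
$\rho=b-\eps$ and $\eps$ small, give
\[
  \nabla\log b=(\nabla b)\int_0^\infty\big((b+s)\otimes(b+s)\big)^{-1}\dd s
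  =(\nabla b)\,\Theta_b^{-1}\;.
\]
So \eqref{eq:J} holds with $\CI_\omega(b)$, $\Theta_b$ and $\log b$ in place of
$J(b)$, $b\otimes b$ and $b^{-1}$. Under \eqref{eq:lmge}, the computation
\eqref{eq:key} with $a=-\log P_tb$ then yields
$\CI_\omega(P_tb)\leqslant e^{-2Kt}\CI_\omega(b)$, which proves (v) on $\CD$.
For bounded $\rho\geqslant0$ in $D(\CE)$, take $b=\rho+\eps$, note that
$\CI_\omega(\rho+\eps)\leqslant\CI_\omega(\rho)$ by \eqref{eq:shift}, and let
$\eps\downarrow0$. Truncation finishes the argument as before.
\end{remark}

\begin{remark}[Sharpness and the Commutative Case]\label{rem:sharp}
Let $m=1$, let $X$ be a standard semicircular element and let $V=X^2/2$, so
that $K=1$ and $LX=-X$. For $-1<r<1$, put $b=(1-rX+r^2)^{-1}$. The generating
functions of the Chebyshev polynomials give $\omega(b)=1$, $\omega(bX)=r$ and
$\omega(\log b)=-r^2/2$. Hence $J(b)=\omega(b\,L(b^{-1}))=r^2=2H(b)$, and (iv)
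is an equality.

For the standard Gaussian measure $\gamma$ on $\mathbb R$ and $b=e^f$, the
analogue of (iv) would be
\[
  \log\int e^f\dd\gamma-\int f\dd\gamma\leqslant C\int|f'|^2\dd\gamma\;.
\]
The functions $f(x)=x^2\wedge n$ show that this fails for every $C$.
\end{remark}

\end{document}
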